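\documentclass[a4paper,oneside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\HH}{\mathbb{R}^2_+}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\finish}{\hfill$\Box$}

\title{Angular Monotonicity and Scattering of Nonnegative Vorticity\\
for the Euler System in the Half-Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Euler system in the half-plane $\{y>0\}$ for arbitrary
nonnegative, bounded and compactly supported vorticity. We show that the
vorticity-weighted polar angle about any point of the wall is nonincreasing in
time. As a consequence, the circulation to the left of a vertical line obeys
the Hopf--Lax inequality of the Burgers equation, with the optimal constant and
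an error controlled by the impulse alone. In particular, no vorticity stays
behind: as $t\to\infty$, the region $x<\xi\sqrt t$ retains circulation at most
$\xi^2/2$. We also prove that the support spreads backward and upward by at
most $Ct^{1/3}$, where the earlier bounds were $(t\log t)^{1/2}$ and
$(t\log t)^{1/3}$. Finally, every limit point of the energy density in the
variable $(x,y)/t$ is a sum of Dirac masses at strictly positive speeds, and
these masses carry all the energy. This is an unconditional version, for the
energy, of the scattering picture of Iftimie, Lopes Filho and Nussenzveig Lopes.
\end{abstract}

\section{Introduction}
\quad An ideal incompressible fluid filling the half-plane
$\HH=\{z=(x,y)\,|\,y>0\}$ obeys the Euler equations, which we write in
vorticity form:
\begin{equation}\label{euler}
\begin{cases}
\omega_t+u\cdot\nabla\omega=0,\\
u=(\partial_y\psi,-\partial_x\psi),\\
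\displaystyle\psi(z,t)=\int_{\HH}G(z,z')\,\omega(z',t)\,dz',\qquad
G(z,z')=\frac1{2\pi}\log\frac{|z-\bar z'|}{|z-z'|}.
\end{cases}
\end{equation}
Here $\omega$, $u=(u^1,u^2)$ and $\psi$ are the vorticity, the velocity and the
stream function, and $\bar z'=(x',-y')$. By odd reflection, \eqref{euler} also
describes the symmetric vortex pairs in the whole plane. We prescribe
$\omega(\cdot,0)=\omega_0$ and assume that, for some constant $\bar\omega$,
\begin{equation}\label{data}
0\le\omega_0\le\bar\omega,\qquad \omega_0\not\equiv0,\qquad
\supp\omega_0\ \text{is bounded}.
\end{equation}
The support may touch the wall.

Global existence and uniqueness go back to Yudovich \cite{Y}, but little is
known about the large-time behavior of general solutions. In the whole plane,
Marchioro \cite{M} proved that the support of a nonnegative vorticity grows at
most like $t^{1/3}$, and Iftimie--Sideris--Gamblin \cite{ISG} lowered this to
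$(t\log t)^{1/4}$. See Cao--Fan--Wang \cite{CFW} for a recent refinement and
Choi--Denisov \cite{CD} for the cylinder. In the half-plane, the wall propels
the vorticity. The center of vorticity moves to the right at a speed bounded
from below, and the height of the support is $O((t\log t)^{1/3})$; see
\cite{I,ILN}. Iftimie--Lopes Filho--Nussenzveig Lopes \cite{ILN} proved that
the support stays in the region $x\ge-C(t\log t)^{1/2}$.

The paper \cite{ILN} also proposed a scattering picture, in which the flow
splits into soliton-like structures traveling along the wall at different
speeds. Its main theorem is conditional: \emph{if} $t^2\omega(t\,\cdot,t)$
converges weakly as $t\to\infty$, then the limit is an at most countable sum of
Dirac masses. Unconditional results in this direction concern data near special
solutions. We refer to Burton--Nussenzveig Lopes--Lopes Filho \cite{BNL},
Abe--Choi \cite{AC} and Abe--Choi--Jeong--Qin \cite{ACJQ} for the stability of
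one dipole, and to Abe--Jeong--Yao \cite{AJY} for finite sums of dipoles.

For general data, the motion of the center of vorticity shows only that
\emph{some} of the vorticity travels. It does not exclude that another part
lingers near its initial position, drifts backward, or keeps a share of the
energy while moving sublinearly. To our knowledge these questions have remained
open. For all data satisfying \eqref{data}, we obtain the following results.
\begin{itemize}
\item All the circulation moves to the right, at least as fast as the
rarefaction wave of the Burgers equation.
\item The support spreads backward and upward by at most $Ct^{1/3}$.
\item All the energy travels at positive speeds, in at most countably many
packets.
\end{itemize}

We first fix the notation. Integrals with no indicated domain are taken over
$\HH$, and $L^p\triangleq L^p(\HH)$. A number $a\in\RR$ is identified with the
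wall point $(a,0)$, and
\[
\theta_a(z)\triangleq\arg(x-a+iy)\in(0,\pi)
\]
is the polar angle about this point. In double integrals we abbreviate
$\omega=\omega(z,t)$ and $\omega'=\omega(z',t)$. The next lemma collects the
classical facts that we use; see \cite{Y,MP,ILN}.

\begin{lemma}\label{yud}
Under \eqref{data}, the system \eqref{euler} has a unique global weak solution
with $\omega\in L^\infty(0,\infty;L^1\cap L^\infty)$. The velocity is bounded,
continuous, and log-Lipschitz in space uniformly in time. Its flow $X_t$
consists of measure preserving homeomorphisms of $\HH$, and
$\omega(X_t(z),t)=\omega_0(z)$. The circulation, the impulse and the energy
\[
\Gamma\triangleq\int\omega\,dz,\qquad P\triangleq\int y\,\omega\,dz,\qquad
E\triangleq\int|u|^2\,dz
\]
do not depend on time.
\end{lemma}

We measure the circulation lying to the left of $a$ in two ways:
\begin{equation}\label{Mm}
M(a,t)\triangleq\int_{\{x<a\}}\omega(z,t)\,dz,\qquad
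m(a,t)\triangleq\frac1\pi\int\theta_a(z)\,\omega(z,t)\,dz.
\end{equation}
The only length that can be formed from the impulse and the time is
\[
\Lambda(t)\triangleq(Pt)^{1/3}.
\]
Everything in the paper rests on the following theorem.

\begin{theorem}\label{T1}
Let $(\omega,u)$ be the solution given by Lemma \ref{yud}.

1. $($Angular monotonicity$)$ For every $a\in\RR$ and $0\le s\le t$,
\begin{equation}\label{mono}
m(a,t)+\int_s^t\Phi(a,\tau)\,d\tau=m(a,s),\qquad
\Phi(a,\tau)\triangleq\iint k_a(z,z')\,\omega\,\omega'\,dz\,dz',
\end{equation}
where
\begin{equation}\label{ka}
k_a(z,z')\triangleq\frac{yy'\,\big(|z-a|^2-|z'-a|^2\big)^2}
{2\pi^2\,|z-a|^2\,|z'-a|^2\,|z-z'|^2\,|z-\bar z'|^2}\ \ge0.
\end{equation}
Thus $m(a,\cdot)$ is nonincreasing, and $\int_0^\infty\Phi(a,\tau)\,d\tau\le\Gamma$.

2. $($Hopf--Lax inequality$)$ There is an absolute constant $C_0$ such that for
all $b\in\RR$, $R\ge0$ and $0\le s<t$, with $\Lambda=\Lambda(t-s)$,
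\begin{equation}\label{HL}
M(b+R,t)\le M(b,s)+\frac{R^2}{2(t-s)}
+C_0\,\frac{R^{5/4}\Lambda^{3/4}+\Lambda^2}{t-s}.
\end{equation}
\end{theorem}

Our first application locates the vorticity at time $t$. Set
\[
x_0\triangleq\min\{x\,|\,z\in\supp\omega_0\},\qquad
y_0\triangleq\max\{y\,|\,z\in\supp\omega_0\}.
\]

\begin{theorem}\label{T2}
Let $(\omega,u)$ be the solution given by Lemma \ref{yud}, and let $t>0$.

1. $($Confinement$)$ It holds that
\begin{equation}\label{conf}
\supp\omega(\cdot,t)\subset
\big\{x\ge x_0-C_1(Pt)^{1/3},\ \ y\le y_0+C_1(Pt)^{1/3}\big\}.
\end{equation}

2. $($Escape of the circulation$)$ For every $R\ge0$,
\begin{equation}\label{escape}
\int_{\{x<x_0+R\}}\omega(z,t)\,dz\le\frac{R^2}{2t}
+C_0\,\frac{R^{5/4}\Lambda(t)^{3/4}+\Lambda(t)^2}{t}.
\end{equation}
In particular, $M(a,t)=O(t^{-1/3})$ as $t\to\infty$ for each fixed $a$, and
\begin{equation}\label{parab}
\limsup_{t\to\infty}\int_{\{x<\xi\sqrt t\}}\omega(z,t)\,dz\le\frac{\xi^2}2,
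\qquad\forall\,\xi>0.
\end{equation}

3. $($Decay of the velocity$)$ For every $R\ge\Lambda(t)$,
\begin{equation}\label{udecay}
\sup_{x\le x_0+R}|u(z,t)|\le
C_2\Big(\frac{\bar\omega^{1/2}R}{t^{1/2}}+\frac P{R^2}\Big).
\end{equation}

4. $($Optimality$)$ If \eqref{escape} holds for all data \eqref{data} with
$cR^2/t$ in place of $R^2/(2t)$ and with some other absolute constant in place
of $C_0$, then $c\ge1/2$.

The constants $C_0$, $C_1$ and $C_2$ are absolute. In particular, the bounds
\eqref{conf} and \eqref{escape} involve neither $\bar\omega$ nor $\Gamma$.
\end{theorem}

We next turn to the scale $x\sim t$. Put $V\triangleq\sup_{z,t}|u(z,t)|$, and
define measures on the closed half-plane by
\[
\mu_t\triangleq t^2\omega(tz,t)\,dz,\qquad \nu_t\triangleq t^2|u(tz,t)|^2\,dz.
\]
They describe how circulation and energy are distributed over the mean
velocities $z/t$. Weak convergence of measures is always tested against bounded
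continuous functions.

\begin{theorem}\label{T3}
Let $(\omega,u)$ be the solution given by Lemma \ref{yud}.

1. $($No energy at zero speed$)$ It holds that
\begin{equation}\label{minvel}
\lim_{\varepsilon\to0^+}\ \limsup_{t\to\infty}
\Big(\|u(\cdot,t)\|_{L^2(\{x<\varepsilon t\})}
+\|u(\cdot,t)\|_{L^\infty(\{x<\varepsilon t\})}\Big)=0.
\end{equation}
Hence $u$ tends to zero, both in energy and uniformly, in every region $x\le o(t)$.

2. $($Resolution of the energy$)$ Every sequence $t_n\to\infty$ has a
subsequence along which $\mu_{t_n}\rightharpoonup\mu$ and
\begin{equation}\label{resol}
\nu_{t_n}\rightharpoonup\sum_je_j\,\delta_{(c_j,0)},\qquad
0<c_j\le V,\qquad\sum_je_j=E.
\end{equation}
The sum is at most countable, the speeds $c_j$ are distinct, and
\[
0<e_j\le C_3\,\mu\big(\{(c_j,0)\}\big)^{5/4},
\]
where $C_3$ depends only on $\bar\omega$, $\Gamma$ and $P$.
\end{theorem}

\begin{remark}
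Three points are left open. First, we do not prove the hypothesis of \cite{ILN}
that $\mu_t$ converges, so the numbers $c_j$ and $e_j$ may depend on the
subsequence. Second, we do not know whether the exponent $1/3$ in \eqref{conf}
is attained. Third, the optimality in Theorem \ref{T2} is shown with a family
of thin layers, and we do not claim that one fixed solution gives equality in
\eqref{parab}.
\end{remark}

The proofs combine three mechanisms.

{\it 1. A conservation law on the wall with nonnegative flux.}

The derivative $\partial_am$ is the slip velocity $u^1(a,0,t)$. So \eqref{mono}
is a conservation law for the slip velocity, with flux $\Phi$. We compute $\Phi$
by symmetrizing the Biot--Savart kernel, as in Delort \cite{De} and Schochet
\cite{Sch}, and find that
\begin{equation}\label{idea}
\Phi(a,t)\ge0,\qquad\int_\RR\Phi\,da=\frac12\int_\RR(\partial_am)^2\,da.
\end{equation}
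The integrated information in \eqref{idea} is known. It is the monotonicity of
the center of vorticity \cite{I,ISG}, and Lopes Filho--Nussenzveig Lopes--Xin
\cite{LNX} used a localized form of it to bound the slip velocity of vortex
sheets. The new point is that the flux has a sign at every single point, so it
can be localized with no error involving $\Gamma$. Up to errors controlled by
$P$, local averages of $m$ then behave like subsolutions of $m_t+m_a^2/2=0$,
and this gives \eqref{HL}. Angular monotonicity properties of a different kind
were found by Elgindi--Murray--Said \cite{EMS} for scale-invariant flows.

{\it 2. Cancellation with the image and confinement.}

The odd extension of $\omega$ has zero mean and a conserved first moment, so
its velocity at distance $R$ is $O(P/R^2)$. By \eqref{mono}, the circulation to
the left of $x_0-R$ is at most $P/R$ for all time. As in \cite{M,ISG}, we
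estimate the circulation beyond a sequence of barriers. We let the barriers
move fast enough to absorb every interaction except that of the outermost
vorticity with itself. The recursion is then quadratic and closes in the manner
of De Giorgi \cite{DG}, with no logarithmic loss.

{\it 3. Gaps in the circulation and transport of energy.}

Since $\Gamma$ is finite, at each large time some long interval carries little
circulation. Monotonicity keeps a part of this gap open for a long time in the
past, during which the energy behind it is almost conserved. That energy is
small at some time, because the time integral of $\Phi$ is bounded. This use of
monotonicity to decouple the two sides of a gap is modeled on the work of
Martel--Merle \cite{MM} on generalized KdV equations.

Section \ref{S2} contains the estimates for the Biot--Savart law. Theorem
\ref{T1} is proved in Section \ref{S3}. Section \ref{S4} provides the a priori
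estimates on the support and on the localized energy, and Section \ref{S5}
completes the proofs of Theorems \ref{T2} and \ref{T3}.

\section{Analytic Tools}\label{S2}
\quad For distinct $z,z'\in\HH$ we write
\[
d\triangleq|z-z'|,\qquad D\triangleq|z-\bar z'|,\qquad
\kappa(z,z')\triangleq\frac{y+y'}{2\pi D^2},\qquad
K(z,z')\triangleq(\partial_yG,-\partial_xG).
\]
Both $d$ and $D$ are symmetric in $z$ and $z'$, and
\begin{equation}\label{dD}
D^2=d^2+4yy',\qquad\max\{d,y'\}\le D\le d+2y'.
\end{equation}
The letter $C$ denotes absolute constants, and $\mathbf C$ denotes constants
depending only on $\bar\omega$, $\Gamma$ and $P$.

\begin{lemma}\label{Lker}
The components of $K$ are
\begin{equation}\label{Kcomp}
K^1=-\frac{y-y'}{2\pi d^2}+\kappa,\qquad
K^2=\frac{x-x'}{2\pi}\Big(\frac1{d^2}-\frac1{D^2}\Big).
\end{equation}
Moreover,
\begin{equation}\label{Kbd}
|K|\le\frac1\pi\min\Big\{\frac1d,\ \frac{(y')^{1/2}}{d^{3/2}},\ \frac{y'}{d^2}\Big\},
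\qquad
0\le G\le\min\Big\{\Big(\frac{y'}d\Big)^{1/2},\ \frac{yy'}{\pi d^2}\Big\}.
\end{equation}
\end{lemma}
\begin{proof}
Differentiating $G$ gives \eqref{Kcomp}. In complex notation,
\[
|K|=\frac1{2\pi}\Big|\frac1{z-z'}-\frac1{z-\bar z'}\Big|=\frac{y'}{\pi dD},
\]
and the bounds on $K$ follow from \eqref{dD}. For $G$, we use
$G\le\frac1{2\pi}\log(1+2y'/d)$ and $G=\frac1{4\pi}\log(1+4yy'/d^2)$, together
with $\log(1+s)\le\min\{s,\sqrt s\}$.
\end{proof}

We call a function $f$ {\it admissible} if it has bounded support and
\[
0\le f\le\bar\omega,\qquad\int f\,dz\le\Gamma,\qquad\int yf\,dz\le P.
\]
For such $f$, let $\psi[f]$ and $u[f]$ be the stream function and the velocity
given by \eqref{euler}, and set
\[
E[f]\triangleq\|u[f]\|_{L^2}^2=\iint G\,f(z)f(z')\,dz\,dz',\qquad
W[f]\triangleq\iint\kappa\,f(z)f(z')\,dz\,dz'.
\]

\begin{lemma}\label{Lint}
Every admissible $f$ satisfies
\begin{gather}
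\|u[f]\|_{L^\infty}\le C\big(\bar\omega\|f\|_{L^1}\big)^{1/2},\qquad
\|u[f]\|_{L^\infty}\le C\bar\omega^{1/2}E[f]^{1/4},\label{uinf}\\
\|\psi[f]\|_{L^\infty}\le\mathbf C\|f\|_{L^1}^{1/4},\qquad
E[f]\le\mathbf C\|f\|_{L^1}^{5/4},\label{Emass}\\
W[f]\le\bar\omega P,\qquad E[f]\le\mathbf C\,W[f]^{1/6}.\label{EW}
\end{gather}
\end{lemma}
\begin{proof}
Splitting the integral at $d=(\|f\|_{L^1}/\bar\omega)^{1/2}$, we have
\begin{equation}\label{rearr}
\int\frac{f(z')}{|z-z'|}\,dz'\le C\big(\bar\omega\|f\|_{L^1}\big)^{1/2},
\qquad\forall z\in\RR^2.
\end{equation}
This proves the first bound in \eqref{uinf}. For the second one, extend $f$
oddly to $\RR^2$ and let $\eta_\lambda$ be a standard radial mollifier
supported in the disc of radius $\lambda$. By Newton's theorem, the planar
Biot--Savart kernel and its mollification agree outside this disc, and inside
it they differ by at most $(2\pi|z|)^{-1}$. Therefore
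\[
|u[f]|\le\big|u[f]-\eta_\lambda*u[f]\big|+\big|\eta_\lambda*u[f]\big|
\le\bar\omega\lambda+C\lambda^{-1}E[f]^{1/2},
\]
and we optimize in $\lambda$.

By \eqref{Kbd} and the Cauchy--Schwarz inequality,
$\psi[f](z)\le P^{1/2}(\int f(z')\,d^{-1}dz')^{1/2}$. Together with
\eqref{rearr} and $E[f]=\int f\psi[f]\,dz$, this gives \eqref{Emass}.

Since $\kappa$ is symmetric and $\int_\RR\kappa\,dx'=1/2$, we have
\[
W[f]=2\iint_{\{y'<y\}}\kappa\,f(z)f(z')\,dz'dz\le\bar\omega\int yf\,dz\le\bar\omega P.
\]
To prove the last inequality, take $h\ge1$ and put $f_1=f\mathbf 1_{\{y\le h\}}$.
Then $\|f-f_1\|_{L^1}\le P/h$, so \eqref{Emass} yields
$E[f]\le2E[f_1]+\mathbf C/h$. Now let $y,y'\le h$. If $d\le1/h$, we use
$G\le(h/d)^{1/2}$, and these pairs contribute at most $C\bar\omega\Gamma/h$ to
$E[f_1]$. If $d>1/h$, then $D^2\le5h^4d^2$ by \eqref{dD}, and hence
$G\le yy'/(\pi d^2)\le5h^5\kappa$. We conclude that
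\[
E[f]\le\mathbf C/h+10\,h^5\,W[f].
\]
When $0<W[f]\le1$ we choose $h=W[f]^{-1/6}$. When $W[f]>1$ the claim follows
from \eqref{Emass}, and $W[f]=0$ means that $f=0$.
\end{proof}

The last lemma of this section shows that a slowly varying cutoff almost
commutes with the Biot--Savart law.

\begin{lemma}\label{Lcom}
Let $f$ be admissible, and let $\varphi:\HH\to[0,1]$ have Lipschitz constant at
most $1/\ell$. Then
\begin{equation}\label{com}
\big\|\varphi\,u[f]-u[\varphi f]\big\|_{L^2}\le C\,(\Gamma P/\ell)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
The difference equals $\int(\varphi(z)-\varphi(z'))K(z,z')f(z')\,dz'$. By
\eqref{Kbd}, its kernel is bounded by $(y')^{1/2}d^{-3/2}\min\{1,d/\ell\}$,
whose $L^2$ norm in $z$ is at most $C(y'/\ell)^{1/2}$. Minkowski's inequality
and $\int y^{1/2}f\,dz\le(\Gamma P)^{1/2}$ give \eqref{com}.
\end{proof}

\section{Angular monotonicity and transport of circulation}\label{S3}
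\quad In this section we prove Theorem \ref{T1}. We compute the flux of $m$,
bound it from below on intervals, and then integrate along a straight line in
space-time. We write
\[
p_z(a)\triangleq\frac{y}{\pi|z-a|^2}=\frac1\pi\,\partial_a\theta_a(z)
\]
for the Poisson kernel. It has integral one in $a$, and its semigroup property reads
\begin{equation}\label{semi}
\int_\RR p_z(a)\,p_{z'}(a)\,da=2\kappa(z,z').
\end{equation}

\subsection{The monotonicity formula}

\begin{lemma}\label{Lmono}
The function $m$ is Lipschitz on $\RR\times[0,\infty)$. It satisfies
\eqref{mono} and
\begin{equation}\label{ma}
\partial_am(a,t)=\int p_z(a)\,\omega(z,t)\,dz.
\end{equation}
\end{lemma}
\begin{proof}
The identity \eqref{ma} follows from the definition of $p_z$, and its right
side is bounded by \eqref{rearr}.

Fix $a$, and put $\rho=|z-a|$ and $\rho'=|z'-a|$. The function $\theta_a$ is
smooth in $\HH$ with $|\nabla\theta_a|=1/\rho$, and trajectories starting in
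$\HH$ remain there. By \eqref{rearr}, the integral $\int\omega|u|\rho^{-1}dz$
is bounded uniformly in $a$ and $t$. The chain rule along trajectories and
Fubini's theorem therefore show that $m(a,\cdot)$ is Lipschitz, uniformly in
$a$, and that for a.e.\ $t$,
\begin{equation}\label{mt}
\pi\,\partial_tm=\int\omega\,u\cdot\nabla\theta_a\,dz
=-\int\omega\,\frac{\partial_\rho\psi}{\rho}\,dz
=-\iint\frac{\rho\,\partial_\rho G}{\rho^2}\,\omega\,\omega'\,dz\,dz'.
\end{equation}
Here $\rho\,\partial_\rho=(z-a)\cdot\nabla_z$. The double integral converges
absolutely by \eqref{Kbd} and \eqref{rearr}.

Since $a$ lies on the wall, $|\bar z'-a|=\rho'$. Hence the law of cosines gives
\[
\rho\,\partial_\rho(d^2)=d^2+\rho^2-\rho'^2,\qquad
\rho\,\partial_\rho(D^2)=D^2+\rho^2-\rho'^2.
\]
Using $G=\frac1{4\pi}\log(D^2/d^2)$ and \eqref{dD}, we find
\[
\rho\,\partial_\rho G=\frac{\rho^2-\rho'^2}{4\pi}\Big(\frac1{D^2}-\frac1{d^2}\Big)
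=-\frac{yy'\,(\rho^2-\rho'^2)}{\pi\,d^2D^2}.
\]
This expression is antisymmetric in $z$ and $z'$. Symmetrizing \eqref{mt}, we obtain
\[
\pi\,\partial_tm=\iint\frac{yy'\,(\rho^2-\rho'^2)}{2\pi\,d^2D^2}
\Big(\frac1{\rho^2}-\frac1{\rho'^2}\Big)\omega\,\omega'\,dz\,dz'
=-\pi\iint k_a\,\omega\,\omega'\,dz\,dz',
\]
which is \eqref{mono}.
\end{proof}

Let $L>0$. We have $\theta_a\le y/L$ where $x\ge a+L$, and
$\pi-\theta_a\le y/L$ where $x\le a-L$. Thus the two quantities in \eqref{Mm}
are related by
\begin{equation}\label{compare}
M(a-L,t)-\frac P{\pi L}\le m(a,t)\le M(a+L,t)+\frac P{\pi L}.
\end{equation}

\subsection{Lower bounds for the flux}
\quad We first determine how the kernel \eqref{ka} is distributed along the wall.

\begin{lemma}\label{Lka}
For distinct $z,z'\in\HH$,
\begin{equation}\label{kint}
\int_\RR k_a(z,z')\,da=\kappa(z,z'),\qquad
k_a(z,z')\le\frac{y'\,p_z(a)+y\,p_{z'}(a)}{\pi D^2}.
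\end{equation}
\end{lemma}
\begin{proof}
The function $q(a)\triangleq\rho^2-\rho'^2$ is affine in $a$. Denoting its
slope by $\sigma$, we have
\[
\frac{(\rho^2-\rho'^2)^2}{\rho^2\rho'^2}=\frac{q(a)}{\rho'^2}-\frac{q(a)}{\rho^2}
=\frac{q(x')}{\rho'^2}-\frac{q(x)}{\rho^2}+\sigma\,\partial_a\log\frac{\rho'}{\rho}.
\]
The last term has integral zero over $\RR$. So the integral of the left side is
\[
\pi\,\frac{(x-x')^2+y^2-y'^2}{y'}+\pi\,\frac{(x-x')^2-y^2+y'^2}{y}
=\frac{\pi(y+y')\,d^2}{yy'},
\]
and the identity in \eqref{kint} follows. For the inequality, $|\rho-\rho'|\le d$
implies $(\rho^2-\rho'^2)^2\le2d^2(\rho^2+\rho'^2)$, which we insert into \eqref{ka}.
\end{proof}

For $b\in\RR$, $r>0$ and $0<\delta\le1/4$, consider the flat triangle
\[
T(b,r,\delta)\triangleq\big\{z\in\HH\,\big|\,|x-b|+y/\delta\le r\big\}.
\]

\begin{lemma}\label{Lflux}
With $T=T(b,r,\delta)$, it holds at every time that
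\begin{equation}\label{flux}
\int_{b-r}^{b+r}\Phi\,da\ \ge\ (1-2\delta)\,W[\omega\mathbf 1_T]
\ \ge\ \frac{1-4\delta}{4r}\Big(\int_T\omega\,dz\Big)^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $J=(b-r,b+r)$. If $z\in T$, then the distance from $x$ to $\RR\setminus J$
is at least $y/\delta$, so
\begin{equation}\label{tail}
\int_{\RR\setminus J}p_z\,da\le\frac{2\delta}\pi\le\delta.
\end{equation}
By \eqref{kint} and \eqref{tail}, $\int_Jk_a\,da\ge(1-2\delta)\kappa$ on
$T\times T$. All other pairs may be discarded because $k_a\ge0$. This proves
the first inequality. Next, \eqref{semi}, the Cauchy--Schwarz inequality on $J$
and \eqref{tail} give
\[
W[\omega\mathbf 1_T]=\frac12\int_\RR\Big(\int_Tp_z(a)\,\omega\,dz\Big)^2da
\ge\frac{(1-\delta)^2}{4r}\Big(\int_T\omega\,dz\Big)^2.
\]
It remains to note that $(1-2\delta)(1-\delta)^2\ge1-4\delta$.
\end{proof}

\subsection{The Hopf--Lax inequality}

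{\it Proof of Theorem \ref{T1}:}
Part 1 is contained in Lemma \ref{Lmono}, since $0\le m\le\Gamma$.

For Part 2, fix once and for all an even function $\phi\in C_0^\infty(-1,1)$
which is nonincreasing on $[0,1]$ and has integral one. Put
$\phi_L=L^{-1}\phi(\cdot/L)$. The Poisson kernel has Fourier multiplier
$e^{-y|\xi|}$, and $1-e^{-y|\xi|}\le y|\xi|$. Hence convolution with it changes
$\phi_L$ by at most $Cy/L^2$. Since also $|\phi_L'|\le C/L^2$, we get, for any
$\beta\in\RR$ and $0<\delta\le1/8$,
\begin{equation}\label{poisson}
\int_\RR\phi_L(a-\beta)\,p_z(a)\,da\le\phi_L(x-\beta)+\frac{Cy}{L^2}
\le\phi_L\Big(|x-\beta|+\frac y\delta\Big)+\frac{Cy}{\delta L^2}.
\end{equation}

Let $c=(R+4L)/(t-s)$ and $\beta(\tau)=b-2L+c(\tau-s)$, and define
\[
F(\tau)\triangleq\int_\RR\phi_L(a-\beta(\tau))\,m(a,\tau)\,da,\qquad
g(r,\tau)\triangleq\int_{T(\beta(\tau),r,\delta)}\omega(z,\tau)\,dz.
\]
By Lemma \ref{Lmono}, $F$ is Lipschitz, and for a.e.\ $\tau$,
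\[
F'=c\int_\RR\phi_L(a-\beta)\,\partial_am\,da-\int_\RR\phi_L(a-\beta)\,\Phi\,da.
\]
We use the representation $\phi_L(h)=\int_h^\infty|\phi_L'(r)|\,dr$, valid for
$h\ge0$, in both terms. From \eqref{ma} and \eqref{poisson},
\[
\int_\RR\phi_L(a-\beta)\,\partial_am\,da
\le\int_0^L|\phi_L'(r)|\,g(r,\tau)\,dr+\frac{CP}{\delta L^2},
\]
while Lemma \ref{Lflux} gives
\[
\int_\RR\phi_L(a-\beta)\,\Phi\,da
\ge(1-4\delta)\int_0^L|\phi_L'(r)|\,\frac{g(r,\tau)^2}{4r}\,dr.
\]
Now $cg-(1-4\delta)g^2/(4r)\le c^2r/(1-4\delta)$ and
$\int_0^Lr|\phi_L'(r)|\,dr=1/2$. Therefore
\begin{equation}\label{Fprime}
F'\le\frac{c^2}{2(1-4\delta)}+\frac{CcP}{\delta L^2}.
\end{equation}

The average $F(s)$ involves only points $a\le b-L$, and $F(t)$ only points
$a\ge b+R+L$. By \eqref{compare},
\[
F(s)\le M(b,s)+\frac P{\pi L},\qquad F(t)\ge M(b+R,t)-\frac P{\pi L}.
\]
Integrating \eqref{Fprime} over $(s,t)$, we arrive at
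\begin{equation}\label{pre}
M(b+R,t)-M(b,s)\le\frac{(R+4L)^2}{2(1-4\delta)(t-s)}
+\frac{CP(R+4L)}{\delta L^2}+\frac PL.
\end{equation}

Suppose that $R\ge\Lambda$. We choose
\[
\eta=(\Lambda/R)^{3/4}\le1,\qquad L=\eta R,\qquad\delta=\eta/8.
\]
Then $P=\eta^4R^3/(t-s)$, and the right side of \eqref{pre} is at most
$(\frac12+C\eta)R^2/(t-s)$. This is \eqref{HL}. If $0\le R<\Lambda$, we use
$M(b+R,t)\le M(b+\Lambda,t)$ and the case $R=\Lambda$. Theorem \ref{T1} is proved.
\finish

\section{A priori estimates on the support and the energy}\label{S4}
\quad Throughout this section, $(\omega,u)$ is the solution given by Lemma \ref{yud}.

\subsection{Confinement estimates}
\quad The next lemma turns a bound on the circulation beyond a line into a
bound on the support.

\begin{lemma}\label{Lfront}
There is an absolute constant $C_*$ with the following property. Let $e$ be
$(-1,0)$ or $(0,1)$, let $l(z)=e\cdot z-l_0$ with $l_0\in\RR$, and let $t>0$
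and $R\ge C_*\Lambda(t)$. Suppose that $\omega_0=0$ on $\{l>0\}$ and that
\begin{equation}\label{hyp}
\sup_{0\le\tau\le t}\int_{\{l>0\}}\omega(z,\tau)\,dz\le\frac PR.
\end{equation}
Then $\omega(\cdot,t)=0$ a.e.\ on $\{l>5R\}$.
\end{lemma}
\begin{proof}
Define $S=(y-y')/(2\pi d^2)$ if $e=(-1,0)$, and $S=K^2$ if $e=(0,1)$. By
\eqref{Kcomp} and $\kappa\ge0$, in both cases
\begin{equation}\label{S}
e\cdot K(z,z')\le S(z,z'),\qquad S(z,z')=-S(z',z),\qquad|S|\le1/d.
\end{equation}
Introduce the moving coordinate $\xi=l(z)-R\tau/t$ and the levels
\[
h_k=2^{-k}R,\qquad r_0=0,\qquad r_{k+1}=r_k+2h_k,
\]
so that $r_k\uparrow4R$. We prove by induction that
\begin{equation}\label{ind}
\gamma_k\triangleq\sup_{0\le\tau\le t}\int_{\{\xi>r_k\}}\omega(z,\tau)\,dz
\le4^{-k}\,\frac PR.
\end{equation}
The case $k=0$ follows from \eqref{hyp}. Assume \eqref{ind} for all indices up
to $k$. Take a smooth nondecreasing function $\chi$ with $\chi=0$ on
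$(-\infty,r_k+h_k]$, $\chi=1$ on $[r_{k+1},\infty)$ and $|\chi''|\le Ch_k^{-2}$. Then
\begin{equation}\label{dchi}
\frac d{d\tau}\int\chi(\xi)\,\omega\,dz
=\int\chi'(\xi)\Big(e\cdot u-\frac Rt\Big)\omega\,dz.
\end{equation}
We split $u=u_{\rm far}+u_{\rm near}$, where
$u_{\rm near}=u[\omega\mathbf 1_{\{\xi>r_k\}}]$.

Consider a point with $\chi'(\xi)\ne0$. Its distance from $\{\xi\le0\}$ is at
least $R$. For $0\le j<k$, its distance from $\{r_j<\xi\le r_{j+1}\}$ is at
least $h_{j+1}$. We apply $|K|\le y'/d^2$ on the first region and $|K|\le1/d$
on the others. This gives, at such a point,
\[
|u_{\rm far}|\le\frac P{R^2}+\sum_{j=0}^{k-1}\frac{\gamma_j}{h_{j+1}}
\le\frac{5P}{R^2}\le\frac Rt,
\]
provided $C_*^3\ge5$. So $u_{\rm far}$ is absorbed by the term $-R/t$ in \eqref{dchi}.

For the near field, note that $\chi'\ge0$ vanishes outside $N=\{\xi>r_k\}$.
Writing $\xi'$ for the value of $\xi$ at $z'$, we deduce from \eqref{S} that
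\[
\int\chi'(\xi)\,e\cdot u_{\rm near}\,\omega\,dz
\le\frac12\iint_{N\times N}\big(\chi'(\xi)-\chi'(\xi')\big)S\,\omega\,\omega'\,dz\,dz'
\le\frac{C\gamma_k^2}{h_k^2}.
\]
The integral $\int\chi(\xi)\omega\,dz$ vanishes at $\tau=0$. Integrating
\eqref{dchi}, we obtain
\[
\gamma_{k+1}\le\frac{Ct\,\gamma_k^2}{h_k^2}
\le\frac{CPt}{R^3}\cdot4^{-k}\frac PR\le4^{-k-1}\frac PR,
\]
provided $C_*^3\ge4C$. This proves \eqref{ind}. Letting $k\to\infty$ and taking
$\tau=t$ completes the proof.
\end{proof}

\begin{lemma}\label{Lconf}
The inclusion \eqref{conf} holds with $C_1=6C_*$.
\end{lemma}
\begin{proof}
Let $R=C_*\Lambda(t)$ and $a=x_0-R$. Since $\theta_a\ge\pi/2$ on $\{x<a\}$,
Theorem \ref{T1} and \eqref{compare} imply that for all $\tau\ge0$,
\[
M(a,\tau)\le2m(a,\tau)\le2m(a,0)\le\frac{2P}{\pi R}\le\frac PR.
\]
Thus Lemma \ref{Lfront} applies to $l=x_0-R-x$. It also applies to
$l=y-y_0-R$, for which \eqref{hyp} follows from the conservation of $P$ and
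Chebyshev's inequality.
\end{proof}

\subsection{Localized energy estimates}
\quad Fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on
$(-\infty,2]$ and $\zeta=0$ on $[3,\infty)$. For $r>0$, set
\[
\zeta_r(x)\triangleq\zeta(x/r),\qquad f_r(\tau)\triangleq\zeta_r\,\omega(\cdot,\tau).
\]
Each $f_r(\tau)$ is admissible, and $V\le\mathbf C$ by \eqref{uinf}. The energy
of $f_r$ varies slowly when the transition region carries little circulation.

\begin{lemma}\label{Lvar}
The function $\tau\mapsto E[f_r(\tau)]$ is Lipschitz, and for a.e.\ $\tau$,
\begin{equation}\label{var}
\Big|\frac d{d\tau}E[f_r]\Big|\le
\frac{\mathbf C}r\big(M(3r,\tau)-M(2r,\tau)\big)+\frac{\mathbf C}{r^2}.
\end{equation}
\end{lemma}
\begin{proof}
We write $E[f_r]=\iint G\,\zeta_r(x)\zeta_r(x')\,\omega\,\omega'\,dz\,dz'$ in
Lagrangian variables and differentiate along pairs of trajectories. This is
justified by \eqref{Kbd}, \eqref{rearr} and the boundedness of $u$. We get
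\begin{equation}\label{dE}
\frac12\frac d{d\tau}E[f_r]=\int\zeta_r'\,u^1\,\psi[f_r]\,\omega\,dz
+\int f_r\,u\cdot\nabla\psi[f_r]\,dz.
\end{equation}
Let $g=M(3r,\tau)-M(2r,\tau)$. By \eqref{Emass}, the first term is bounded by
$\mathbf Cg/r$. Since $u\cdot\nabla\psi=0$ pointwise, we may replace
$\nabla\psi[f_r]$ by $\nabla\psi[f_r]-\zeta_r\nabla\psi$ in the second term.
Hence that term is bounded by
\[
V\iint|K(z,z')|\,|\zeta_r(x)-\zeta_r(x')|\,\omega\,\omega'\,dz\,dz'.
\]
Because $|K|\le1/d$, the pairs with at least one point in $\{2r\le x\le3r\}$
contribute at most $CV\Gamma g/r$. For any other pair, either
$\zeta_r(x)=\zeta_r(x')$ or $d\ge r$. Because $|K|\le y'/d^2$, these pairs
contribute at most $V\Gamma P/r^2$. This proves \eqref{var}.
\end{proof}

\begin{lemma}\label{Lslow}
Let $n\ge1$ be an integer, and put $A=3+Vn$ and $\varepsilon_n=n^{-1}A^{-n^2}$.
For every sufficiently large $t$, there is $r\ge\varepsilon_nt$ such that
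\begin{equation}\label{slow}
E[f_r(t)]\le\mathbf C\,n^{-1/6}.
\end{equation}
\end{lemma}
\begin{proof}
We first find a gap. The intervals
$[A^j\varepsilon_nt,A^{j+1}\varepsilon_nt)$ with $0\le j<n^2$ are disjoint. So
the left endpoint $r$ of one of them satisfies
\[
M(Ar,t)-M(r,t)\le\Gamma/n^2,\qquad\varepsilon_nt\le r\le t/n.
\]
Let $I=[t-nr,t]\subset[0,t]$ and $\tau\in I$. Particles move with speed at most
$V$, so $M(3r,\tau)\le M(Ar,t)$. The monotonicity of $m(3r/2,\cdot)$ and
\eqref{compare} with $L=r/2$ give $M(r,t)\le M(2r,\tau)+4P/(\pi r)$. Therefore
\[
M(3r,\tau)-M(2r,\tau)\le\frac\Gamma{n^2}+\frac{4P}{\pi r},\qquad\forall\tau\in I.
\]
By Lemma \ref{Lvar},
\begin{equation}\label{osc}
\big|E[f_r(t)]-E[f_r(\tau)]\big|\le\mathbf C\Big(\frac1n+\frac nr\Big),
\qquad\forall\tau\in I.
\end{equation}

Next, $r\ge\varepsilon_nt$ and Lemma \ref{Lconf} show that, for $t$ large and
all $\tau\in I$, the function $f_r(\tau)$ vanishes outside
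$\{|x|\le3r,\ y\le r\}\subset T(0,7r,1/4)$. Lemma \ref{Lflux} and Theorem
\ref{T1} then yield
\[
\int_IW[f_r(\tau)]\,d\tau\le2\int_{-7r}^{7r}\int_I\Phi(a,\tau)\,d\tau\,da\le28\,r\,\Gamma.
\]
Since $|I|=nr$, there is $\tau\in I$ with $W[f_r(\tau)]\le28\Gamma/n$. At this
time, $E[f_r(\tau)]\le\mathbf Cn^{-1/6}$ by \eqref{EW}. For $t$ large we also
have $r\ge n^2$, and \eqref{osc} gives \eqref{slow}.
\end{proof}

\section{Proof of the main theorems}\label{S5}

{\it Proof of Theorem \ref{T2}:}
Part 1 is Lemma \ref{Lconf}. The estimate \eqref{escape} is \eqref{HL} with
$s=0$ and $b=x_0$. For fixed $R$, its right side is $O(t^{-1/3})$. For
$R=\xi\sqrt t-x_0$, the error term is $O(t^{-1/8})$, and \eqref{parab} follows.

For Part 3, let $R\ge\Lambda(t)$ and split $\omega$ along the line $x=x_0+2R$.
By \eqref{escape}, the left piece has circulation at most $CR^2/t$, so
\eqref{uinf} bounds its velocity by $C\bar\omega^{1/2}Rt^{-1/2}$. By
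\eqref{Kbd}, the velocity of the right piece is at most $P/R^2$ on
$\{x\le x_0+R\}$. This proves \eqref{udecay}.

For Part 4, we show that thin layers along the wall follow the Burgers
equation. This long-wave approximation is familiar in the fluid mechanics
literature; see Stern--Pratt \cite{SP}. Fix $t>0$ and let
\[
U_0(x)=\max\Big\{0,\ \min\Big\{x,\ \frac{t+2-x}{t+1}\Big\}\Big\}.
\]
Since $U_0'\ge-1/(t+1)$, the formula $U(b+\tau U_0(b),\tau)=U_0(b)$ defines a
Lipschitz solution of $U_\tau+UU_x=0$ for $0\le\tau\le t$, supported in
$[0,t+2]$. Put $N(x,\tau)=\int_{-\infty}^xU(x',\tau)\,dx'$. Then
$N_\tau=-U^2/2$ and $\int_\RR U^2dx$ is constant, so
\begin{gather}
N(b+tU_0(b),t)=N(b,0)+\frac t2\,U_0(b)^2,\label{B1}\\
\int_\RR xU(x,t)\,dx=\int_\RR xU_0\,dx+\frac t2\int_\RR U_0^2\,dx.\label{B2}
\end{gather}

Let $\omega^\epsilon$ be the solution of \eqref{euler} with initial vorticity
$\epsilon^{-1}\mathbf 1_{\{0<y<\epsilon U_0(x)\}}$, and mark the associated
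quantities by $\epsilon$. Then
\[
M^\epsilon(\cdot,0)=N(\cdot,0),\qquad\bar\omega^\epsilon=\frac1\epsilon,\qquad
P^\epsilon=\frac\epsilon2\int_\RR U_0^2\,dx\to0\quad\text{as }\epsilon\to0.
\]
Set $Z^\epsilon=M^\epsilon(\cdot,t)-N(\cdot,t)$. Applying \eqref{HL} with
$R=tU_0(b)\le t$ and using \eqref{B1}, we see that the positive part
$Z_+^\epsilon$ tends to zero uniformly. Moreover, $Z_+^\epsilon$ vanishes for
$x\ge t+2$, where $N$ equals the total circulation. By \eqref{conf}, it also
vanishes for $x\le-1$ when $\epsilon$ is small. Hence $Z^\epsilon_+\to0$ in $L^1(\RR)$.

On the other hand, the first term of $K^1$ in \eqref{Kcomp} is antisymmetric.
Thus \eqref{EW} gives
\[
\frac d{d\tau}\int x\,\omega^\epsilon\,dz=W[\omega^\epsilon]
\le\bar\omega^\epsilon P^\epsilon=\frac12\int_\RR U_0^2\,dx.
\]
The functions $\omega^\epsilon$ and $U$ have the same total mass, so
\eqref{B2} implies
\[
\int_\RR Z^\epsilon\,dx=\int_\RR xU(x,t)\,dx-\int x\,\omega^\epsilon(z,t)\,dz\ge0.
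\]
It follows that $Z^\epsilon\to0$ in $L^1(\RR)$. As $M^\epsilon(\cdot,t)$ is
monotone and $N(\cdot,t)$ is continuous, the convergence holds at every point.
Since $U(x,t)=x/(1+t)$ on $[0,1+t]$, we obtain
\[
\lim_{\epsilon\to0}M^\epsilon(1,t)=N(1,t)=\frac1{2(1+t)}.
\]
Here $x_0=0$ and $P^\epsilon\to0$. So the inequality assumed in Part 4, with
$R=1$, forces $c\ge t/(2(1+t))$. Since $t$ is arbitrary, $c\ge1/2$. Theorem
\ref{T2} is proved.
\finish

\medskip

{\it Proof of Theorem \ref{T3}:}
Fix $n$, let $t$ be large, and take $r\ge\varepsilon_nt$ from Lemma
\ref{Lslow}. Lemma \ref{Lcom} with $\varphi=\zeta_r$ gives
\[
\|u(\cdot,t)\|_{L^2(\{x<r\})}\le E[f_r(t)]^{1/2}+\mathbf Cr^{-1/2}.
\]
The function $\omega-f_r$ is supported in $\{x\ge2r\}$. So \eqref{uinf} and
\eqref{Kbd} give
\[
\|u(\cdot,t)\|_{L^\infty(\{x<r\})}\le\mathbf C\,E[f_r(t)]^{1/4}+P/r^2.
\]
By \eqref{slow}, the upper limit in \eqref{minvel} is at most
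$\mathbf Cn^{-1/24}$ whenever $\varepsilon\le\varepsilon_n$. Letting
$n\to\infty$ proves Part 1.

We turn to Part 2. Let $\Sigma=[0,V]\times\{0\}$. By \eqref{conf} and
$|u|\le V$, the support of $\mu_t$ lies within distance $O(t^{-2/3})$ of
$\Sigma$. Let $\varphi$ be a Lipschitz function on the closed half-plane with
values in $[0,1]$. Applying Lemma \ref{Lcom} to $\varphi(\cdot/t)$ and then
using \eqref{Emass}, we find
\begin{equation}\label{numu}
\Big(\int\varphi^2\,d\nu_t\Big)^{1/2}
\le\mathbf C\Big(\int\varphi\,d\mu_t\Big)^{5/8}
+\mathbf C\Big(\frac{\|\nabla\varphi\|_{L^\infty}}t\Big)^{1/2}.
\end{equation}
For $\varphi=\min\{1,\operatorname{dist}(\cdot,\Sigma)\}$, the right side tends
to zero as $t\to\infty$. Hence the sequences $\mu_{t_n}$ and $\nu_{t_n}$ are
tight. Along a subsequence they converge to measures $\mu$ and $\nu$, which are
supported in $\Sigma$ and have total masses $\Gamma$ and $E$.

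We pass to the limit in \eqref{numu}, and then let $\varphi$ decrease to the
indicator function of a compact set $B\subset\Sigma$. This yields
\begin{equation}\label{power}
\nu(B)\le C_3\,\mu(B)^{5/4}.
\end{equation}
Suppose that $B$ contains no atom of $\mu$. Divide $\Sigma$ into $k$ closed
intervals $I_1,\dots,I_k$ of equal length. By \eqref{power},
\[
\nu(B)\le C_3\sum_{i=1}^k\mu(B\cap I_i)^{5/4}
\le C_3\,\Gamma\,\max_i\mu(B\cap I_i)^{1/4},
\]
and the right side tends to zero as $k\to\infty$. By inner regularity, $\nu$ is
carried by the atoms of $\mu$, which form an at most countable set. The bound
on $e_j$ is \eqref{power} for a single point.

Finally, for every $\varepsilon>0$ the set $\{x<\varepsilon\}$ is relatively
open. Therefore
\[
\nu(\{(0,0)\})\le\liminf_{n\to\infty}\nu_{t_n}(\{x<\varepsilon\})
\le\limsup_{t\to\infty}\|u(\cdot,t)\|^2_{L^2(\{x<\varepsilon t\})}.
\]
By Part 1, $\nu$ has no atom at the origin. This proves \eqref{resol} and
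Theorem \ref{T3}.
\finish

\end{document}
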